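\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\BR{\mathbb{R}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\BE{\mathbb{E}}
\newcommand\Eu{\mathbf{E}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\mlo{\cM_{\mathrm{loc}}}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\ep{\varepsilon}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\e{\mathrm{e}}
\newcommand\One{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Singular integrals and the Gaussian Hardy space]
{Singular integral characterisations \\ of the Hardy space \\ for the Gauss measure}
\author{Claude}
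\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide when the atomic Hardy space $H^1(\ga)$ of Mauceri and Meda can be
described by singular integrals. For $n=1$, it consists of the integrable
functions whose Gaussian Riesz transforms of orders one and two are integrable.
For $n\ge2$ this condition is still sufficient, but no linear operators and no
square functions of any kind characterise $H^1(\ga)$, even together with the
local maximal function, and $H^1(\ga)$ has no unconditional basis. On a ball of
radius $R$, the unavoidable loss has the exact order $\log R$. The negative
results come from an identification of the isomorphism class of $H^1(\ga)$.
On symmetric spaces, the same method separates rank one from higher rank.
\end{abstract}
\maketitle

\section{Introduction}

Let $\la$ be Lebesgue measure on $\BR^n$, and let $\ga$ be the measure with
density $\ga_0(x)=\pi^{-n/2}\e^{-|x|^2}$. The Laplacian of the space $(\BR^n,\ga)$
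is the Ornstein--Uhlenbeck operator $\cL=-\frac12\Delta+x\cdot\nabla$. To obtain
endpoint estimates for the singular integrals attached to $\cL$, Mauceri and Meda
\cite{MM} introduced a Hardy space, which is defined as follows.

Put $m(x)=\min(1,1/|x|)$. A ball $B$ with centre $c_B$ and radius $r_B$ is
\emph{admissible at scale} $s$ if $r_B\le s\,m(c_B)$. When $s=1$ we just call it
admissible, and \emph{maximal} if equality holds. An \emph{atom} is the function
$1$, or a function $a$ supported in an admissible ball $B$ and satisfying
\[
\int a\wrt\ga=0,\qquad |a|\le 1/\ga(B).
\]
The space $H^1(\ga)$ consists of the sums $\sum\la_ja_j$ of atoms with
$\sum|\la_j|<\infty$, normed by the infimum of $\sum|\la_j|$. Changing the scale,
or using an $L^r$ size condition with $r>1$, gives an equivalent norm, and the
dual space is $BMO(\ga)$; see \cite{MM} and \cite[Theorem 2.2]{MMS1}.

Much of the power of the classical space $H^1(\la)$ comes from the fact that it
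can also be described by maximal functions, by singular integrals, by square
functions and by wavelet coefficients \cite{St}. It is a basic problem to find
such descriptions of $H^1(\ga)$. Let $\Phi$ be the set of $C^1$ functions
supported in the unit ball which, together with their first derivatives, are
bounded by $1$. With $\phi_t=t^{-n}\phi(\cdot/t)$, set
\[
\cM f(x)=\sup_{\phi\in\Phi,\ t>0}|\phi_t*f(x)|,\qquad
\mlo f(x)=\sup_{\phi\in\Phi,\ 0<t<m(x)}|\phi_t*f(x)|.
\]
Mauceri, Meda and Sj\"ogren \cite{MMS1} proved that for $n=1$ a function
$f\in L^1(\ga)$ belongs to $H^1(\ga)$ precisely when $\mlo f\in L^1(\ga)$ and
\begin{equation}\label{E}
E(f)=\int_0^\infty x\left(\Big|\int_x^\infty f\wrt\ga\Big|
+\Big|\int_{-\infty}^{-x}f\wrt\ga\Big|\right)\wrt x<\infty.
\end{equation}
They left open whether there is a similar condition for $n\ge2$. In \cite{MMS2}
they showed that the Riesz transform $\nabla\cL^{-1/2}$ maps $H^1(\ga)$ into
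$L^1(\ga)$ only for $n=1$. Later work has mostly changed the space. Portal
\cite{P} constructed a Gaussian Hardy space with equivalent maximal and quadratic
norms, and Bruno \cite{Br} and Berra, Dalmasso and Scotto \cite{BDS} studied
smaller atomic spaces on which Riesz transforms are bounded. None of this tells
us whether a better choice of operators would describe $H^1(\ga)$ itself.

In this paper we settle that question in every dimension. Write
$R_k=\nabla^k\cL^{-k/2}$. In Section \ref{s:riesz} we prove that
\[
\{f\in L^1(\ga):\ R_1f,\ R_2f\in L^1(\ga)\}\subset H^1(\ga)
\]
for all $n$, and that \emph{equality holds for $n=1$}. In that case
$E(f)=\frac14\|R_2f+2f\|_{L^1(\ga)}$ when $\int f\wrt\ga=0$, so \eqref{E} is a
Riesz transform condition in disguise.

For $n\ge2$, we prove that \emph{there is no linear operator $T$ at all} for which
\[
\|f\|_{H^1(\ga)}\approx\|Tf\|_{L^1}
\qquad\text{or}\qquad
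\|f\|_{H^1(\ga)}\approx\|\mlo f\|_{L^1(\ga)}+\|Tf\|_{L^1}.
\]
Here $T$ need not be related to $\cL$, and it may take values in $\ell^2$ or in
any $L^q$ with $q<\infty$. Thus all systems of singular integrals and all
vertical, conical or martingale square functions are excluded, and so is every
linear analogue of \eqref{E}. Moreover, $H^1(\ga)$ has no unconditional basis,
and therefore no wavelet description. This is Theorem \ref{no} below. In Theorem
\ref{sharp} we show that for functions supported in $B(0,R)$, the best possible
operator $T$ misses the norm by a factor comparable to $\log R$.

The explanation is given in Section \ref{s:iso}, where we find an isomorphism
\begin{equation}\label{iso}
H^1(\ga)\simeq h^1\oplus\cF(\BZ^n).
\end{equation}
Here $h^1$ is Goldberg's local Hardy space \cite{Go} on $\BR^n$, and $\cF(\BZ^n)$
is the Lipschitz-free space of the lattice, whose norm is the cost of optimal
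transport. Roughly speaking, the atomic norm contains a transport problem. On a
line there is only one way to move mass, and it depends linearly on the data. In
the plane, no linear rule is nearly optimal.

We prove \eqref{iso} in a form which also covers the Hardy spaces of Carbonaro,
Mauceri and Meda \cite{CMM1} on manifolds. For these spaces, the failure of
particular characterisations is known in many cases; see \cite{MMVV}. In Section
\ref{s:sym} we deduce that the Hardy space of a symmetric space of the noncompact
type embeds in $L^1$ if and only if the rank is one.

The obstruction in the plane has a long history in Banach space theory. Kislyakov
\cite{K} used the Sobolev inequality to show that the dual of $C^1$ in two
variables does not embed in $L^1$, and Naor and Schechtman \cite{NS} adapted his
idea to transport on a grid. The absence of unconditional structure in $C^1$ is
due to Kislyakov and to Kwapie\'n and Pe\l czy\'nski \cite{KP}. We understand
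that the sharp logarithmic lower bound for the grid was recently obtained by
Gartland and Ostrovskii; the matching upper bound goes back to Charikar and to
Indyk and Thaper. Section \ref{s:grid} contains short proofs of the versions we
need, for which we claim no priority. What is new is the Riesz transform theorem,
the structure theorem, and the resulting solution of the problem for Hardy
spaces. Our results do not exclude descriptions by a supremum over infinitely
many operators, though Theorem \ref{sharp} shows that such a family must be large.

We conclude with some conventions. Scalars are real; the complex case follows by
separating real and imaginary parts. We write $\|\cdot\|_1$ for the norm of
$L^1(\ga)$. The positive constants $c$ and $C$ depend only on $n$, or on the
manifold and the net under consideration. On a ball $B$ admissible at a fixed
scale, one has $\ga_0\approx\ga_0(c_B)$ and $1+|x|\approx1/m(c_B)$.

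A Banach lattice $Z$ is \emph{$q$-concave} with constant $\kappa$ if
$(\sum\|z_i\|^q)^{1/q}\le\kappa\|(\sum|z_i|^q)^{1/q}\|$ for all finite families in
$Z$. It is \emph{finitely concave} if this holds for some $q<\infty$. For
instance, $L^1(\nu;L^q)$ is $q$-concave with constant $1$. Recall that
inequalities between continuous $1$-homogeneous functions of finitely many real
variables remain valid in any Banach lattice, and that
\begin{equation}\label{CS}
\sum\langle z_i,z_i^*\rangle\le
\Big\langle\big(\sum|z_i|^2\big)^{1/2},\big(\sum|z_i^*|^2\big)^{1/2}\Big\rangle,
\qquad z_i\in Z,\ z_i^*\in Z^*;
\end{equation}
see \cite[Theorem 1.d.1 and Proposition 1.d.2]{LT}.

\section{Riesz transforms and the characterisation of $H^1(\ga)$ in $\BR$}
\label{s:riesz}

The dimension is arbitrary until the last step of this section. For a vector field
$V$, put $\delta V=-\ga_0^{-1}\dv(\ga_0V)$. Then $\cL=\frac12\delta\nabla$ and
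$\nabla\cL=(\cL+1)\nabla$. Negative powers of $\cL$ are taken to vanish on
constants. If $p_s$ is the centred Gaussian density with covariance $sI$, the
kernel of $\e^{-t\cL}$ with respect to $\ga$ is the symmetric function
\[
M_t(x,y)=p_{s}(y-\e^{-t}x)/\ga_0(y),\qquad s=s(t)=(1-\e^{-2t})/2.
\]
We first give a meaning to $R_1f$ and $R_2f$ for integrable $f$.

\begin{lemma}\label{distr}
For $\alpha=1/2$ and $\alpha=1$, the operator $\nabla\cL^{-\alpha}$ extends to a
continuous map from $L^1(\ga)$ into the space of distributions.
\end{lemma}

\begin{proof}
By duality, it is enough to bound the function
\[
\cL^{-\alpha}\delta\varphi
=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}\e^{-t\cL}\delta\varphi\wrt t
\]
uniformly, in terms of the support and the $C^1$ norm of the test field $\varphi$.
The integral over $t<1$ is at most $C\sup|\delta\varphi|$. For $t\ge1$, we integrate
by parts and use $\nabla_yM_t=s^{-1}(\e^{-t}x-\e^{-2t}y)M_t$, to get
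\[
|\e^{-t\cL}\delta\varphi(x)|\le C_\varphi\,(\e^{-t}|x|+\e^{-2t})
\exp(-\e^{-2t}|x|^2/2).
\]
The integral of this over $t\ge1$ is bounded independently of $x$.
\end{proof}

From now on, $R_1f$ and $R_2f=\nabla(\nabla\cL^{-1}f)$ are understood as
distributions. As in \cite{MMS1}, we fix a covering of $\BR^n$ by maximal
admissible balls $B_j$ such that the $4B_j$ have bounded overlap. We also fix a
subordinate smooth partition of unity $\eta_j\ge0$, with $\eta_j=1$ on $\frac12B_j$
and $|\nabla\eta_j|\le C/r_{B_j}$. Set
\[
N(w)=\|\nabla w\|_1+\|(1+|x|)w\|_1.
\]

\begin{lemma}\label{compare}
For $w\in C_c^\infty(\BR^n)$,
\[
\big\|\ga_0\,(\cL+1)^{1/2}w-(-\Delta/2)^{1/2}(\ga_0w)\big\|_{L^1(\la)}\le C\,N(w).
\]
\end{lemma}

\begin{proof}
Since $\sum N(\eta_jw)\le CN(w)$, we may assume that $w$ is supported in a maximal
admissible ball, of radius $r$. The function $U=\ga_0w$ then satisfies
\[
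\|\nabla U\|_{L^1(\la)}+r^{-1}\|U\|_{L^1(\la)}\le CN(w).
\]
We have $\ga_0\e^{-t\cL}w=p_{s}*U_t$, where $U_t(x)=\e^{nt}U(\e^tx)$. The function
to be estimated is therefore
\begin{equation}\label{subord}
\frac1{2\sqrt\pi}\int_0^\infty\big(p_t*U-\e^{-t}p_{s}*U_t\big)\,t^{-3/2}\wrt t.
\end{equation}
The $L^1(\la)$ norm of the bracket is at most $2\|U\|_{L^1(\la)}\le CrN(w)$ for
all $t$. For $t\le r^2$ we use instead the estimates
\begin{align*}
\|U_t-U\|_{L^1(\la)}&\le t\,\|\dv(xU)\|_{L^1(\la)}\le Ct\,r^{-1}N(w),\\
\|p_t*U-p_s*U\|_{L^1(\la)}&\le C(\sqrt t-\sqrt s)\,\|\nabla U\|_{L^1(\la)}
\le Ct^{3/2}N(w),
\end{align*}
and $1-\e^{-t}\le t$. They give the bound $Ct\,r^{-1}N(w)$ for the bracket. It
remains to split the integral \eqref{subord} at $t=r^2$.
\end{proof}

\begin{lemma}\label{flux}
Suppose that $f\in L^1(\ga)$ has integral zero and that $R_2f\in L^1(\ga)$. Then
$V=\nabla\cL^{-1}f$ satisfies $\delta V=2f$ and $N(V)\le C(\|f\|_1+\|R_2f\|_1)$.
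Moreover,
\begin{equation}\label{R1}
\big\|\ga_0R_1f-(-\Delta/2)^{1/2}(\ga_0V)\big\|_{L^1(\la)}\le C\,N(V).
\end{equation}
\end{lemma}

\begin{proof}
The identities $\delta V=2f$ and $\partial_iV_j=\partial_jV_i$ hold for
$f\in L^2(\ga)$, and they extend to $L^1(\ga)$ by Lemma \ref{distr}. Since
$\nabla V$ is integrable, $V=\nabla v$ for some $v\in W^{2,1}_{\rm loc}$.

Fix $\varphi\in C_c^\infty(B(0,1))$ with $\int\varphi\wrt\ga=1$. For
$w\in W^{1,1}_{\rm loc}$ one has
\[
\|(1+|x|)w\|_1\le C\|\nabla w\|_1+C\Big|\int w\varphi\wrt\ga\Big|.
\]
Indeed, in $B(0,2)$ this is Poincar\'e's inequality. Outside, we integrate along
rays and use
$\int_r^\infty\rho^n\e^{-\rho^2}\wrt\rho\le Cr^{n-1}\e^{-r^2}$ for $r\ge1$. Taking
$w=V$, we obtain the bound for $N(V)$ from Lemma \ref{distr}. Taking $w=v$, we see
that $v\in L^1(\ga)$.

By truncating and mollifying $v$, we now find $v_k\in C_c^\infty$ with
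$N(\nabla v_k-V)\to0$. Then $\cL v_k\to f$ in $L^1(\ga)$, and
$R_1\cL v_k=(\cL+1)^{1/2}\nabla v_k$. By Lemma \ref{compare}, the functions
$\ga_0R_1\cL v_k-(-\Delta/2)^{1/2}(\ga_0\nabla v_k)$ form a Cauchy sequence in
$L^1(\la)$, whose limit has norm at most $CN(V)$. As distributions, they converge to
the difference in \eqref{R1}.
\end{proof}

\begin{theorem}\label{riesz}
If $f$, $R_1f$ and $R_2f$ are in $L^1(\ga)$, then $f\in H^1(\ga)$ and
\begin{equation}\label{rnorm}
\|f\|_{H^1(\ga)}\le C\big(\|f\|_1+\|R_1f\|_1+\|R_2f\|_1\big).
\end{equation}
For $n=1$, these conditions are also necessary, and the two sides of
\eqref{rnorm} are equivalent.
\end{theorem}

\begin{proof}
We may assume that $\int f\wrt\ga=0$ and that the sum in \eqref{rnorm} equals $1$.
Let $U=\ga_0V$, with $V$ as in Lemma \ref{flux}. By that lemma, $\nabla U$ and
$(-\Delta)^{1/2}U$ have norms at most $C$ in $L^1(\la)$. But the derivatives of $U$
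are, up to sign, the Euclidean Riesz transforms of $(-\Delta)^{1/2}U$. These
transforms characterise $H^1(\la)$ and are bounded on it \cite[Chapter III]{St}.
Hence $\nabla U$, and with it $f\ga_0=-\frac12\dv U$, has norm at most $C$ in
$H^1(\la)$.

If $\phi\in\Phi$ and $t<m(x)$, the function
$z\mapsto\phi(z)\ga_0(x)/\ga_0(x-tz)$ belongs to $C\Phi$. Thus
$\ga_0\,\mlo f\le C\,\cM(f\ga_0)$, and $\|\mlo f\|_1\le C$. Put
$\tilde\eta_j=\eta_j/\int\eta_j\wrt\ga$. The part of the proof of
\cite[Theorem 3.3]{MMS1} which is valid in all dimensions shows that
\[
\Big\|f-\sum_j\Big(\int f\eta_j\wrt\ga\Big)\tilde\eta_j\Big\|_{H^1(\ga)}
\le C\|\mlo f\|_1\le C.
\]
To decompose the remaining sum, we define
\[
c_{jk}=\frac12\int(\eta_k\nabla\eta_j-\eta_j\nabla\eta_k)\cdot V\wrt\ga.
\]
Then $c_{jk}=-c_{kj}$ and $\sum_{j,k}|c_{jk}|\le CN(V)\le C$. Further,
$\sum_kc_{jk}=\int f\eta_j\wrt\ga$, because $\delta V=2f$. It follows that
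\[
\sum_j\Big(\int f\eta_j\wrt\ga\Big)\tilde\eta_j
=\frac12\sum_{j,k}c_{jk}(\tilde\eta_j-\tilde\eta_k).
\]
Only pairs of intersecting balls contribute. For these,
$\tilde\eta_j-\tilde\eta_k$ is a bounded multiple of an atom at a fixed scale. This
proves \eqref{rnorm}.

Now let $n=1$. By Lemma \ref{distr}, it suffices to estimate $R_1a$ and $R_2a$ for
a nonconstant atom $a$, associated to a ball $B$. The only solution of $\delta V=2a$
in $L^2(\ga)$ is given by
\[
\ga_0(x)V(x)=2\int_x^\infty a\wrt\ga.
\]
This is bounded by $2\cdot\One_B$, so that $\|(1+|x|)V\|_1\le C$. Since
$R_2a=V'=2xV-2a$, we get $\|R_2a\|_1\le C$. Finally, $(-\Delta)^{1/2}(\ga_0V)$ is,
up to sign, the Hilbert transform of $2a\ga_0$, which is a bounded multiple of a
classical atom. So \eqref{R1} gives $\|R_1a\|_1\le C$, a bound first proved in
\cite{MMS2}.
\end{proof}

\section{The isomorphism class of $H^1(\ga)$}\label{s:iso}

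In this section, $M$ is a complete, connected, noncompact Riemannian manifold of
dimension $n$, with bounded sectional curvature and positive injectivity radius.
Its distance is $d$ and its measure $\mu$. All balls of a given radius have
comparable measures.

An atom on $M$ is a function with integral zero, supported in a ball $B$ of radius
at most $1$ and bounded by $1/\mu(B)$. These atoms generate the space $H^1(M)$ of
\cite{CMM1}. (That paper uses an $L^r$ size condition, which makes no difference,
by the argument of \cite[Theorem 2.2]{MMS1} applied in charts.) The local space
$h^1(M)$ is obtained by also admitting atoms without cancellation when $B$ has
radius $1$. We write $\Eu^n$ for $\BR^n$ regarded as such a manifold. Thus
$h^1=h^1(\Eu^n)$ is Goldberg's space, and
\[
H^1(\Eu^n)\subset H^1(\la)\subset h^1
\]
continuously. The space $h^1$ embeds in $L^1$ by means of the local Riesz
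transforms \cite{Go}, and it has an unconditional wavelet basis
\cite[Chapter 3]{T}.

If $b$ is supported in a ball of radius $s$, then
\begin{equation}\label{chain}
|b|\le1\ \text{ and }\int b\wrt\mu=0\quad\Longrightarrow\quad
\|b\|_{H^1(M)}\le C_s.
\end{equation}
To see this, cut $b$ into boundedly many pieces supported in balls of radius $1/4$,
and move the integral of each piece to the centre along a chain of such balls. In
particular, the bound $1$ for the radii of atoms can be replaced by any other. All
the operators in this section are bounded on $L^1$, so we need only test them on
atoms.

We begin by removing the Gaussian weight. The change of variables that we use
flattens the metric $(1+|x|)|\mathrm{d}x|$, whose connection with admissible balls
was observed in \cite{CMM2}. Let $\Psi(x)=(1+|x|)x$, with Jacobian $J$, and set
\[
Wf=(f\ga_0/J)\circ\Psi^{-1},\qquad
H^1_0(\ga)=\Big\{f\in H^1(\ga):\int f\wrt\ga=0\Big\}.
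\]

\begin{lemma}\label{straight}
The operator $W$ is an isomorphism of $H^1_0(\ga)$ onto $H^1(\Eu^n)$.
\end{lemma}

\begin{proof}
The space $H_0^1(\ga)$ is generated by the nonconstant atoms, and $W$ is an isometry
of $L^1(\ga)$ onto $L^1(\la)$ which preserves integrals. The differential of $\Psi$
is symmetric, with eigenvalues between $1+|x|$ and $1+2|x|$.

If $B(x,r)$ is admissible, its image under $\Psi$ lies in $B(\Psi(x),Cr(1+|x|))$,
and this radius is bounded. Conversely, let $\rho\le1$. Since $\Psi^{-1}$ is
$1$-Lipschitz, $1+|y|\approx1+|x|$ for $y$ in the preimage of $B(\Psi(x),\rho)$. So
this preimage lies in $B(x,C\rho/(1+|x|))$, which is admissible at a fixed scale. On
all these sets, $\ga_0/J\approx\ga_0(x)(1+|x|)^{-n}$. Hence $W$ and $W^{-1}$ take
atoms to bounded multiples of atoms at a fixed scale.
\end{proof}

\begin{lemma}\label{local}
The spaces $h^1(M)$ and $h^1$ are isomorphic.
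\end{lemma}

\begin{proof}
Let $a$ be an atom in a ball $B$ of radius $\rho\le1$, and let $\chi$ be a bounded
Lipschitz function. Then $\chi a$ is the sum of $\chi(c_B)a$ and a function bounded
by $C\rho\One_B/\mu(B)$. By repeated doubling of $B$, the function $\One_B/\mu(B)$
has norm at most $C\log(\e/\rho)$ in $h^1(M)$. So $\|\chi a\|_{h^1(M)}\le C$. The
same splitting applies after the measure $\chi a\,\mu$ is pushed forward by a
bi-Lipschitz map defined on $B$.

Let $M'$ be another manifold of the same kind and dimension. For a small fixed $r$,
normal coordinates give uniformly bi-Lipschitz maps between any ball of radius $4r$
in $M$ and any such ball in $M'$. Choose a uniformly Lipschitz partition of unity
$\chi_j$ on $M$, subordinate to balls $B(x_j,r)$ with bounded overlap. Choose also
disjoint balls $B(y_{ij},4r)$ in $M'$, and let $\tilde\chi_{ij}$ be uniformly
Lipschitz functions equal to $1$ on $B(y_{ij},r)$ and supported in $B(y_{ij},2r)$.
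Denote by $P_{ij}$ the push-forward from $B(x_j,4r)$ to $B(y_{ij},4r)$. The maps
\[
(f_i)_i\mapsto\sum_{i,j}P_{ij}(\chi_jf_i),\qquad
g\mapsto\Big(\sum_jP_{ij}^{-1}(\tilde\chi_{ij}g)\Big)_i
\]
are bounded between $\ell^1(h^1(M))$ and $h^1(M')$. For atoms of radius less than
$r/2$ this follows from the first paragraph, and larger atoms are uniformly bounded
functions. The second map is a left inverse of the first.

Thus $h^1(M')$ contains a complemented copy of $\ell^1(h^1(M))$, which implies that
$h^1(M')\simeq h^1(M')\oplus h^1(M)$. By symmetry, this sum is also isomorphic to
$h^1(M)$. Now take $M'=\Eu^n$.
\end{proof}

A \emph{net} is a set $\Gamma\subset M$ which is $\sigma$-separated and
$\sigma'$-dense for some $\sigma,\sigma'>0$. Let $e_z$, $z\in\Gamma$, be the unit
vectors of $\ell^1(\Gamma)$. The \emph{Lipschitz-free space} $\cF(\Gamma)$ consists
of the sums $\sum\la_i(e_{z_i}-e_{w_i})$ with $\sum|\la_i|\,d(z_i,w_i)<\infty$, and
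its norm is the infimum of the last sum. Its dual is the space of Lipschitz
functions on $\Gamma$, modulo constants \cite{We}.

Fix a uniformly Lipschitz partition of unity $\zeta_z\ge0$, $z\in\Gamma$, with
$\zeta_z$ supported in $B(z,2\sigma')$ and equal to $1$ on $B(z,\sigma/4)$. For
$x\in M$, let $\varphi_x$ be the indicator function of $B(x,\sigma/4)$ divided by
the measure of this ball. Define
\[
\cA f=\Big(\int f\zeta_z\wrt\mu\Big)_{z\in\Gamma},\qquad
\cE\xi=\sum_{z\in\Gamma}\xi(z)\,\varphi_z.
\]
Clearly $\cA\cE$ is the identity.

\begin{lemma}\label{split}
The following operators are bounded:
\[
\cA:H^1(M)\to\cF(\Gamma),\qquad \cE:\cF(\Gamma)\to H^1(M),\qquad
I-\cE\cA:h^1(M)\to H^1(M).
\]
\end{lemma}

\begin{proof}
Let $a$ be an atom of either kind. The sequence $\cA a$ has $\ell^1$ norm at most
$1$ and sum $\int a\wrt\mu$, and its support has bounded diameter. If $a$ has
integral zero, this gives $\|\cA a\|_{\cF(\Gamma)}\le C$.

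Given distinct $z,w\in\Gamma$, divide a shortest geodesic between them into at most
$Cd(z,w)$ segments of length at most $1$. We apply \eqref{chain} to
$\varphi_x-\varphi_y$, where $x$ and $y$ are the ends of a segment. Summing, we get
$\|\varphi_z-\varphi_w\|_{H^1(M)}\le Cd(z,w)$, which is the second assertion.

The third follows from the first two for atoms with integral zero. For the other
atoms, \eqref{chain} applies to $a-\cE\cA a$.
\end{proof}

\begin{theorem}\label{structure}
For every net $\Gamma$ in $M$, one has $H^1(M)\simeq h^1\oplus\cF(\Gamma)$. In
particular,
\[
H^1(\ga)\simeq h^1\oplus\cF(\BZ^n).
\]
For $n=1$, the space $H^1(\ga)$ is isomorphic to $h^1$ and has an unconditional
basis.
\end{theorem}

\begin{proof}
By Lemma \ref{split}, the norms of $h^1(M)$ and $H^1(M)$ are equivalent on the space
$Y=\{f\in h^1(M):\cA f=0\}$, and $H^1(M)\simeq Y\oplus\cF(\Gamma)$. Since $\cA$ and
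$\cE$ are also bounded between $h^1(M)$ and $\ell^1(\Gamma)$, we have
$h^1(M)\simeq Y\oplus\ell^1$.

The free space of an infinite metric space contains a complemented copy of $\ell^1$
\cite{CDW}, so $\cF(\Gamma)\simeq\ell^1\oplus\cF(\Gamma)$. Therefore
$H^1(M)\simeq h^1(M)\oplus\cF(\Gamma)$, and Lemma \ref{local} gives the first
statement. We also see that $h^1\oplus\ell^1\simeq h^1$. The second statement now
follows from Lemma \ref{straight}, the constants being absorbed by $\ell^1$. For the
last one, observe that the vectors $e_{k+1}-e_k$ identify $\cF(\BZ)$ with $\ell^1$.
\end{proof}

\section{Banach lattices and the planar grid}\label{s:grid}

Let $K\ge1$ and $N=2^K$, and consider the grid $G=\{0,\dots,N-1\}^2$. For
$1\le k\le K$, we divide $[-\frac12,N-\frac12)^2$ into squares of side $2^k$ and
call this family $\cD_k$. If $Q\in\cD_k$, the function $h_Q$ on $G$ equals $2^{-k}$
in the left half of $Q$, $-2^{-k}$ in the right half, and $0$ elsewhere. We write
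$\langle h,v\rangle=\sum_Gh\,v$.

The first lemma is a discrete form of a known refinement of the Sobolev inequality,
due to Kolyada; see also \cite{PW}.

\begin{lemma}\label{sob}
For every function $v$ on $G$,
\[
\sum_{k=1}^K\Big(\sum_{Q\in\cD_k}\langle h_Q,v\rangle^2\Big)^{1/2}
\le6\sum|v(x)-v(y)|,
\]
where the last sum is taken over the edges $\{x,y\}$ of the grid.
\end{lemma}

\begin{proof}
By integrating over the level sets of $v$, we reduce to the case $v=\One_S$. Let $p$
be the number of edges with exactly one end in $S$, and let $p_Q$ be the number of
those which lie in $Q$. We may assume that $p>0$.

We claim that, for $Q\in\cD_k$, one of the sets $Q\cap S$ and $Q\cap G\setminus S$
has at most $\min(2^k,p_Q)^2$ points. This is trivial if $p_Q\ge2^k$. Otherwise $v$
is constant on some row and on some column of $Q$. These meet, so the two constants
agree, and we may suppose that they are $0$. Every row or column of $Q$ which meets
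$S$ then contains one of the $p_Q$ edges, and the claim follows.

Since $h_Q$ has sum zero, we get
\[
\langle h_Q,v\rangle^2\le4^{-k}\min(2^k,p_Q)^4\le4^{-k}\min(2^k,p)^3\,p_Q.
\]
As $\sum_{Q\in\cD_k}p_Q\le p$, the $k$th term in the lemma is at most
$p\min\big((2^k/p)^{1/2},p/2^k\big)$. The sum of these numbers is less than $6p$.
\end{proof}

Fix a smooth function $\theta$ supported in $(-\frac12,\frac12)^2$ which is odd in
the first variable, nonnegative in the left half-plane, and at least $1$ on
$[-\frac38,-\frac18]\times[-\frac14,\frac14]$. Let $A$ be a bound for the norms of
its gradient and its Hessian. For $Q\in\cD_k$ with centre $c_Q$, put
$\theta_Q(x)=2^k\theta(2^{-k}(x-c_Q))$. Counting grid points, one finds that
$\langle h_Q,\theta_Q\rangle\ge4^{k-1}$, so that
\begin{equation}\label{pair}
\sum_{Q\in\cD_k}\langle h_Q,\theta_Q\rangle\ge N^2/4,\qquad k=1,\dots,K.
\end{equation}
Let $\ep_Q$ be independent random signs, indexed by the squares of all generations.
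The next construction is in the spirit of the lower bound in the matching theorem of
Ajtai, Koml\'os and Tusn\'ady \cite{AKT}.

\begin{lemma}\label{stop}
There exist random variables $\tau_Q\in\{0,1\}$ with the following properties.
\begin{itemize}
\item[(i)] $\tau_Q$ depends only on the signs of the squares strictly containing $Q$,
and $\BE\tau_Q\ge3/4$.
\item[(ii)] The function $u=\sum_Q\tau_Q\ep_Q\theta_Q$ has Lipschitz constant at most
$5A\sqrt K$.
\item[(iii)] For all real numbers $t_Q$ and each $k$,
\[
\Big(\sum_{Q\in\cD_k}t_Q^2\Big)^{1/2}\le4\,\BE\Big|\sum_Q\tau_Q\ep_Qt_Q\Big|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Set $S_k=\sum_{l>k}\sum_{Q\in\cD_l}\ep_Q\nabla\theta_Q$. The bound for the Hessian
gives
\begin{equation}\label{osc}
|S_k(x)-S_k(c_Q)|\le A,\qquad x\in Q\in\cD_k.
\end{equation}
For $Q\in\cD_k$, we let $\tau_Q=1$ if $|S_j(c_{Q'})|\le A+2A\sqrt K$ whenever
$j\ge k$ and $Q\subset Q'\in\cD_j$. Otherwise $\tau_Q=0$. The first part of (i) is
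clear. If $\tau_Q=0$, then $\max_j|S_j(c_Q)|>2A\sqrt K$, by \eqref{osc}. The vectors
$S_j(c_Q)$ are the partial sums of at most $K$ independent centred vectors of length
at most $A$. By Kolmogorov's inequality, this event has probability at most $1/4$.

Given a point $x$ of the largest square, let $Q\in\cD_k$ be the smallest square
containing $x$ with $\tau_Q=1$. Then $\nabla u(x)=S_k(x)+\ep_Q\nabla\theta_Q(x)$,
and \eqref{osc} gives $|\nabla u(x)|\le3A+2A\sqrt K$. This proves (ii).

The sums $d_k=\sum_{Q\in\cD_k}\tau_Q\ep_Qt_Q$, taken with $k$ decreasing, are
martingale differences. Hence $\BE|d_k|\le2\,\BE|\sum_ld_l|$. Khintchine's
inequality in the signs of generation $k$, followed by Minkowski's inequality, gives
\[
\BE|d_k|\ge\frac1{\sqrt2}\,\BE\Big(\sum_{Q\in\cD_k}\tau_Q^2t_Q^2\Big)^{1/2}
\ge\frac3{4\sqrt2}\Big(\sum_{Q\in\cD_k}t_Q^2\Big)^{1/2},
\]
and (iii) follows.
\end{proof}

We say that a net $\Gamma$ \emph{contains a plane} if it contains an isometric copy
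of $\BZ^2$ and there is a $1$-Lipschitz map $\pi:\Gamma\to\BR^2$ which is the
identity on this copy. This is the case for $\BZ^n$ with $n\ge2$. Let $X_K$ then be
the subspace of $\cF(\Gamma)$ formed by the sequences supported in $G$.

\begin{theorem}\label{grid}
Assume that $\Gamma$ contains a plane, and let $Z$ be a Banach lattice. In
{\rm(i)} and {\rm(ii)}, let $T:X_K\to Z$ be linear, with
$\|\xi\|\le\|T\xi\|\le D\|\xi\|$ for all $\xi$.
\begin{itemize}
\item[(i)] If $Z$ is an $L^1$ space, then $D\ge cK$.
\item[(ii)] If $Z$ is $q$-concave with constant $\kappa$, then
$D\ge c\,\kappa^{-1}\sqrt{K/q}$.
\item[(iii)] $\cF(\Gamma)$ is not isomorphic to a complemented subspace of $Z$.
\end{itemize}
\end{theorem}

\begin{proof}
For any linear map $T:X_K\to Z$, set
$s_k=(\sum_{Q\in\cD_k}|Th_Q|^2)^{1/2}\in Z$. We apply Lemma \ref{sob} to the
$Z$-valued function $v(x)=T(e_x-e_0)$, for which $\langle h_Q,v\rangle=Th_Q$. There
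are fewer than $2N^2$ edges, and $\|v(x)-v(y)\|\le\|T\|$ for each of them. Thus
\begin{equation}\label{key}
\Big\|\sum_{k=1}^Ks_k\Big\|_Z\le12N^2\,\|T\|.
\end{equation}

To prove (i), we pair $\sum_{Q\in\cD_k}\ep_Qh_Q$ with the $A$-Lipschitz function
$\sum_{Q\in\cD_k}\ep_Q\theta_Q\circ\pi$. By \eqref{pair}, its norm in $\cF(\Gamma)$
is at least $N^2/(4A)$. It follows that
\[
\|s_k\|_Z\ge\BE\Big\|\sum_{Q\in\cD_k}\ep_QTh_Q\Big\|_Z\ge\frac{N^2}{4A}.
\]
The norm of $L^1$ is additive on nonnegative functions, so \eqref{key} gives
$D\ge K/(48A)$.

For (ii), let $\xi=\sum_Q\ep_Qh_Q$, the sum now running over all generations. By
Lemma \ref{stop}(i), $\BE(\ep_Q\ep_{Q'}\tau_{Q'})=0$ for $Q\ne Q'$. Therefore
$\BE\langle\xi,u\rangle\ge3KN^2/16$, and Lemma \ref{stop}(ii) shows that
$\BE\|\xi\|\ge cN^2\sqrt K$. On the other hand, $q$-concavity and Khintchine's
inequality give
\[
\BE\|T\xi\|_Z\le\kappa\big\|(\BE|T\xi|^q)^{1/q}\big\|_Z
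\le\kappa\sqrt q\,\Big\|\Big(\sum_ks_k^2\Big)^{1/2}\Big\|_Z
\le12\,\kappa\sqrt q\,N^2D.
\]

To prove (iii), suppose that $T:\cF(\Gamma)\to Z$ and $P:Z\to\cF(\Gamma)$ are
bounded and that $PT=I$. Put $z_Q^*=P^*(\theta_Q\circ\pi)$ and
$s_k^*=(\sum_{Q\in\cD_k}|z_Q^*|^2)^{1/2}$. Lemma \ref{stop}(iii), read in the
lattice $Z^*$, says that $\max_ks_k^*\le4\,\BE|P^*(u\circ\pi)|$. Hence
$\|\max_ks_k^*\|\le20A\sqrt K\,\|P\|$. By \eqref{pair}, \eqref{CS} and \eqref{key},
\[
\frac{KN^2}4\le\sum_Q\langle Th_Q,z_Q^*\rangle
\le\Big\langle\sum_ks_k,\ \max_ks_k^*\Big\rangle
\le240A\sqrt K\,N^2\,\|T\|\,\|P\|.
\]
This is false for large $K$.
\end{proof}

\section{Nonexistence of characterisations in higher dimension}\label{s:no}

We return to the Gauss measure and assume that $n\ge2$. Take $M=\Eu^n$,
$\Gamma=\BZ^n$ and $\sigma=1$. By Lemmata \ref{straight} and \ref{split}, the
operator $W^{-1}\cE$ maps $\cF(\BZ^n)$ isomorphically onto a complemented subspace
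of $H^1(\ga)$, which we call $X$.

\begin{lemma}\label{mlocX}
For $f\in X$, one has $\|\mlo f\|_1\le C\|f\|_1$.
\end{lemma}

\begin{proof}
Let $z\in\BZ^n$ and $x=\Psi^{-1}(z)$. On the preimage of $B(z,1/4)$ we have
$1+|y|\ge\frac34(1+|x|)$. So the function $b=W^{-1}\varphi_z$ is supported in
$B=B(x,m(x))$, and it is bounded by $C/\ga(B)$. The same bound holds for $\mlo b$,
which is supported in $4B$ by \cite[Lemma 3.1]{MMS1}. Thus $\|\mlo b\|_1\le C$. It
remains to sum in $z$, since $\|W^{-1}\cE\xi\|_1=\sum|\xi(z)|$.
\end{proof}

\begin{theorem}\label{no}
Let $n\ge2$.
\begin{itemize}
\item[(i)] If $Z$ is a finitely concave Banach lattice and $T:H^1(\ga)\to Z$ is
linear, then neither $\|Tf\|_Z$ nor $\|\mlo f\|_1+\|Tf\|_Z$ is equivalent to
$\|f\|_{H^1(\ga)}$.
\item[(ii)] $H^1(\ga)$ is not isomorphic to a complemented subspace of any Banach
lattice. In particular, it has no unconditional basis.
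\end{itemize}
\end{theorem}

\begin{proof}
Suppose that one of the equivalences in (i) holds. By Lemma \ref{mlocX} and the
inequality $\|f\|_1\le\|f\|_{H^1(\ga)}$, the map $f\mapsto(f,Tf)$ is then an
isomorphic embedding of $X$ in the finitely concave lattice $L^1(\ga)\oplus Z$.
This contradicts Theorem \ref{grid}(ii) for large $K$. Part (ii) follows from
Theorem \ref{grid}(iii), because $X$ is complemented.
\end{proof}

Any space normed by the $L^1$ norm of a square function embeds in some
$L^1(\nu;L^2)$. So $H^1(\ga)$ is not even isomorphic to $H^1(\la)$, to a martingale
Hardy space or to the space of \cite{P}. The theorem also excludes
characterisations stated without norms, as well as every analogue of the
Fefferman--Stein decomposition of $BMO$.

\begin{corollary}\label{sets}
Let $n\ge2$, and let $Z$ be a finitely concave Banach lattice, continuously included
in a Hausdorff topological vector space $\mathcal V$. For any continuous linear map
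$T:L^1(\ga)\to\mathcal V$, the space $H^1(\ga)$ differs from both
\[
\{f\in L^1(\ga):Tf\in Z\}\quad\text{and}\quad
\{f\in L^1(\ga):Tf\in Z,\ \mlo f\in L^1(\ga)\}.
\]
Moreover, there is no finite family of bounded operators
$T_j:L^\infty\to BMO(\ga)$ such that $BMO(\ga)=\sum_jT_jL^\infty$.
\end{corollary}

\begin{proof}
The two sets are Banach spaces with their natural norms, and they are continuously
included in $L^1(\ga)$. If one of them were $H^1(\ga)$, the closed graph theorem
would make the norms equivalent, contrary to Theorem \ref{no}(i) for the map
$f\mapsto(f,Tf)$. If $BMO(\ga)$ were a quotient of an $L^\infty$ space, its dual
would embed in the $1$-concave lattice $(L^\infty)^*$. This is impossible, since that
dual contains $H^1(\ga)$.
\end{proof}

One may take for $\mathcal V$ a space of distributions, or of measurable functions
with local convergence in measure. In particular, the inclusion given by Theorem
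\ref{riesz} is strict for $n\ge2$, and adding or substituting other operators cannot
turn it into an equality.

Finally, we measure the size of the failure. For $R\ge2$, let $H^1_R$ be the space
of those functions in $H^1_0(\ga)$ which are supported in $B(0,R)$. Let $D(R)$ be
the infimum of the numbers $D$ for which some linear map $T$ from $H^1_R$ into an
$L^1$ space satisfies
\begin{equation}\label{dist}
\|f\|_{H^1(\ga)}\le\|Tf\|_{L^1}\le D\,\|f\|_{H^1(\ga)},\qquad f\in H^1_R.
\end{equation}
Allowing $T$ to be $\ell^2$-valued does not change $D(R)$, since $L^1(\nu;\ell^2)$
embeds isometrically in an $L^1$ space.

\begin{theorem}\label{sharp}
Let $n\ge2$ and $R\ge2$. Then
\[
c\log R\le D(R)\le C\log R.
\]
If \eqref{dist} holds with $Tf$ replaced by the maximal function
$\max_{1\le i\le l}|T_if|$ of $l\ge3$ linear operators, then $l\ge R^{\,c/D^2}$.
\end{theorem}

\begin{proof}
Choose $N=2^K$ with $2N\le R^2<4N$. Since $|\Psi(x)|\ge|x|^2$, the operator
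$W^{-1}\cE$ maps $X_K$ into $H^1_R$. The lower bound for $D(R)$ thus follows from
Theorem \ref{grid}(i). For the last assertion, let $q=\log l$. The $\ell^q$ and
$\ell^\infty$ norms on $\BR^l$ differ by a factor at most $\e$, and we apply Theorem
\ref{grid}(ii) with $Z=L^1(\nu;\ell^q)$.

For the upper bound, let $f\in H^1_R$. Then $g=Wf$ is supported in $B(0,\rho)$,
where $\rho=R(1+R)$. Let $k(x)=c_nx/|x|^n$ be the gradient of the fundamental
solution of $\Delta$, and define
\[
Tf=\big(g,\ \nabla(-\Delta)^{-1/2}g,\ \One_{B(0,2\rho)}\,k*g\big).
\]
The first two components together have $L^1(\la)$ norm comparable to
$\|g\|_{H^1(\la)}$, which is at most $C\|g\|_{H^1(\Eu^n)}$. If $a$ is an atom of
$H^1(\Eu^n)$ in a ball with centre $y$, then $\int_{B(y,2)}|k*a|\wrt\la\le C$ and
$|k*a(x)|\le C|x-y|^{-n}$ for $|x-y|\ge2$. So $\int_{B(0,2\rho)}|k*a|\wrt\la\le
C\log\rho$. With Lemma \ref{straight}, this yields
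$\|Tf\|_{L^1}\le C\log R\,\|f\|_{H^1(\ga)}$.

In the other direction, Lemma \ref{split} gives
\[
\|g\|_{H^1(\Eu^n)}\le C\|g\|_{h^1}+C\|\cA g\|_{\cF(\BZ^n)},
\]
and $\|g\|_{h^1}\le C\|g\|_{H^1(\la)}\le C\|Tf\|_{L^1}$. To estimate the last term,
let $v$ be $1$-Lipschitz on $\BZ^n$ with $v(0)=0$. Let $\chi$ be a cutoff function
which equals $1$ on $B(0,\rho)$, is supported in $B(0,2\rho)$ and satisfies
$|\nabla\chi|\le C/\rho$. Then $\tilde v=\chi\sum_zv(z)\zeta_z$ is $C$-Lipschitz.
Since $\dv(k*g)=g$,
\[
\sum_z\cA g(z)\,v(z)=\int g\,\tilde v\wrt\la=-\int(k*g)\cdot\nabla\tilde v\wrt\la
\le C\|Tf\|_{L^1}.
\]
Thus $\|f\|_{H^1(\ga)}\le C\|Tf\|_{L^1}$, and a multiple of $T$ satisfies
\eqref{dist} with $D\le C\log R$.
\end{proof}

\section{Symmetric spaces}\label{s:sym}

Theorem \ref{structure} shows that $H^1(M)$ embeds in $L^1$ exactly when the free
space of a net in $M$ does. The question therefore depends only on the large-scale
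geometry of $M$. For symmetric spaces, it has the following answer.

\begin{corollary}\label{sym}
Let $M$ be a Riemannian symmetric space of the noncompact type. If the rank of $M$
is one, then $H^1(M)$ is isomorphic to $h^1$, so it embeds in $L^1$ and has an
unconditional basis. If the rank is at least two, then $H^1(M)$ embeds in no finitely
concave Banach lattice and is complemented in no Banach lattice.
\end{corollary}

\begin{proof}
In rank one, take a torsion-free cocompact lattice of isometries, which exists by
\cite{Bo}. It is an infinite hyperbolic group. Any of its orbits is a net $\Gamma$
which is bi-Lipschitz equivalent to the group with a word metric. Gartland \cite{Ga}
has proved that the free space of every infinite, finitely generated hyperbolic group
is isomorphic to $\ell^1$. Hence $H^1(M)\simeq h^1\oplus\ell^1\simeq h^1$, by Theorem
\ref{structure} and its proof.

In higher rank, $M$ contains a totally geodesic copy of $\BR^2$. The nearest-point
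projection onto it is $1$-Lipschitz, because $M$ is simply connected and
nonpositively curved. A maximal $1$-separated set containing $\BZ^2\subset\BR^2$ is
therefore a net which contains a plane. The conclusion follows from Theorems
\ref{structure} and \ref{grid}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKT} M. Ajtai, J. Koml\'os and G. Tusn\'ady, On optimal matchings,
\emph{Combinatorica} \textbf{4} (1984), 259--264.

\bibitem{BDS} F. Berra, E. Dalmasso and R. Scotto, Endpoint estimates for higher
order Gaussian Riesz transforms, arXiv:2402.05082.

\bibitem{Bo} A. Borel, Compact Clifford--Klein forms of symmetric spaces,
\emph{Topology} \textbf{2} (1963), 111--122.

\bibitem{Br} T. Bruno, Endpoint results for the Riesz transform of the
Ornstein--Uhlenbeck operator, \emph{J. Fourier Anal. Appl.} \textbf{25} (2019).

\bibitem{CMM1} A. Carbonaro, G. Mauceri and S. Meda, $H^1$ and $BMO$ for certain
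locally doubling metric measure spaces, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}
\textbf{8} (2009), 543--582.

\bibitem{CMM2} A. Carbonaro, G. Mauceri and S. Meda, $H^1$ and $BMO$ for certain
locally doubling metric measure spaces of finite measure, \emph{Colloq. Math.}
\textbf{118} (2010), 13--41.

\bibitem{CDW} M. C\'uth, M. Doucha and P. Wojtaszczyk, On the structure of
Lipschitz-free spaces, \emph{Proc. Amer. Math. Soc.} \textbf{144} (2016), 3833--3846.

\bibitem{Ga} C. Gartland, Hyperbolic metric spaces and stochastic embeddings,
\emph{Forum Math. Sigma} \textbf{13} (2025).

\bibitem{Go} D. Goldberg, A local version of real Hardy spaces,
\emph{Duke Math. J.} \textbf{46} (1979), 27--42.

\bibitem{K} S. V. Kislyakov, Sobolev imbedding operators and the nonisomorphism of
certain Banach spaces, \emph{Funct. Anal. Appl.} \textbf{9} (1975), 290--294.

\bibitem{KP} S. Kwapie\'n and A. Pe\l czy\'nski, Absolutely summing operators and
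translation invariant spaces of functions on compact abelian groups,
\emph{Math. Nachr.} \textbf{94} (1980), 303--340.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II},
Springer, 1979.

\bibitem{MMVV} A. Martini, S. Meda, M. Vallarino and G. Veronelli, Inclusions and
noninclusions of Hardy type spaces on certain nondoubling manifolds,
\emph{J. Funct. Anal.} \textbf{286} (2024).

\bibitem{MM} G. Mauceri and S. Meda, $BMO$ and $H^1$ for the Ornstein--Uhlenbeck
operator, \emph{J. Funct. Anal.} \textbf{252} (2007), 278--313.

\bibitem{MMS1} G. Mauceri, S. Meda and P. Sj\"ogren, A maximal function
characterisation of the Hardy space for the Gauss measure, arXiv:1006.5551.

\bibitem{MMS2} G. Mauceri, S. Meda and P. Sj\"ogren, Endpoint estimates for
first-order Riesz transforms associated to the Ornstein--Uhlenbeck operator,
\emph{Rev. Mat. Iberoam.} \textbf{28} (2012), 77--91.

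\bibitem{NS} A. Naor and G. Schechtman, Planar earthmover is not in $L_1$,
\emph{SIAM J. Comput.} \textbf{37} (2007), 804--826.

\bibitem{PW} A. Pe\l czy\'nski and M. Wojciechowski, Molecular decompositions and
embedding theorems for vector-valued Sobolev spaces with gradient norm,
\emph{Studia Math.} \textbf{107} (1993), 61--100.

\bibitem{P} P. Portal, Maximal and quadratic Gaussian Hardy spaces,
\emph{Rev. Mat. Iberoam.} \textbf{30} (2014), 79--108.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{T} H. Triebel, \emph{Theory of Function Spaces III}, Birkh\"auser, 2006.

\bibitem{We} N. Weaver, \emph{Lipschitz Algebras}, second edition, World Scientific,
2018.

\end{thebibliography}

\end{document}
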